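# Guaranteed Acceleration of Chemical Potential Calculations with Relaxed Minimal Normalizing Flows

Claude

*Autonomous unpublished manuscript*

## Abstract

Chemical potentials are expensive to compute because a fluid with an inserted solute overlaps poorly with the same fluid without it. Minimal normalizing flows (MNFs) increase this overlap with a cheap, low-dimensional map, but the gain is capped by the form of the map and is not known in advance. We show that every such map can be improved without further training. The mapped work is switched on in stages, with simulation moves between them. If each stage is a nondecreasing function of the mapped work, we prove that no $f$-divergence between the forward and reverse work distributions can increase, however poorly the moves equilibrate. This condition on the stages is also necessary. For linear switching, the variance of the Bennett estimator falls strictly whenever the moves can change the work, and we bound the gain from below by equilibrium averages. We then treat the insertion of a large hard solute into a Lennard-Jones fluid of $N$ particles at any density and temperature. Every radial MNF requires at least $e^{cN}$ samples, and so does short switching without a map. Their combination requires only $e^{\eta N}$ samples, for any $\eta>0$, using a number of moves per particle that is independent of $N$. All results are analytical.

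## 1. Introduction

Solubilities, activity coefficients and phase boundaries are all obtained from chemical potentials. In a simulation, a chemical potential is the free energy difference between a state without a solute (state 0) and a state with it (state 1). Free energy perturbation [1] and the Bennett Acceptance Ratio (BAR) [2] estimate this difference well only if the two states overlap.

Jarzynski showed that a bijective map can create overlap [3]. Hahn and Then built radial maps for particle insertion [4], and Wirnsberger *et al.* learned general maps with normalizing flows [5]. Baron and Panagiotopoulos recently introduced MNFs, which are radial and orientational maps trained in about a minute on a loss that targets overlap [6]. They report accelerations of one to two orders of magnitude for Lennard-Jones (LJ) fluids, and of 1.2 to 3 for charging ions in water. They regard their radial map as essentially optimal for the pure fluid, and they ask for inexpensive extensions that better guarantee an increase in overlap.

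A second route is to let the system move while the potential is switched [7–9]. Maps and dynamics are combined in escorted simulations [10], stochastic normalizing flows [11], annealing from a trained flow [12] and FEAT [13], and most recently in virtual escorting [14] and teleportation [15]. The variance guarantees known to us require an accurate transport, moves that equilibrate [9], or sufficiently slow switching [16]. None of these can be assumed for a crude map followed by a few moves in a dense liquid. Added dynamics can even reduce the overlap, as we show below.

The estimator studied here belongs to this second family, and annealing from a flow to its target is not our idea [9,12]. Our contribution consists of two results, both new to the best of our knowledge. Theorem 1 identifies exactly which schedules improve on a map for every choice of moves. It gives a strict reduction in variance over the optimal MNF, and equally over any other imperfect flow. Theorem 2 shows that in an LJ fluid the improvement can be exponentially large, both over all radial MNFs and over switching alone at comparable cost.

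Sec. 2 develops the general theory. Sec. 3 defines two solvation models, Sec. 4 analyzes them, and Sec. 5 discusses cost and limitations.

## 2. Theory

### 2.1 Targeted Free Energy Estimation

All energies are in units of $k_BT$. Let $\rho_i=e^{-U_i}/Z_i$ and $\Delta F=-\ln(Z_1/Z_0)$. A map $\phi$ with Jacobian matrix $\mathcal J$ defines the mapped work

$$W(x)=U_1(\phi(x))-U_0(x)-\ln|\det\mathcal J(x)|, \tag{1}$$

which we take to be finite almost everywhere in this section. State 1, pulled back by $\phi$, has density $\tilde\rho=\rho_0e^{\Delta F-W}$. The harmonic overlap and the Bhattacharyya coefficient are

$$\mathcal H=\int\frac{2\rho_0\tilde\rho}{\rho_0+\tilde\rho}\,dx=\left\langle\frac{2}{1+e^{W-\Delta F}}\right\rangle_0,\qquad \mathcal B=\left\langle e^{(\Delta F-W)/2}\right\rangle_0 . \tag{2}$$

With $N_{\rm ind}$ independent samples from each state, the asymptotic BAR variance is [2,4,17]

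$$\sigma^2(\Delta\hat F)=\frac{2}{N_{\rm ind}}\left(\frac1{\mathcal H}-1\right). \tag{3}$$

MNFs are trained by minimizing $-\ln\mathcal B$ and then $-\ln\mathcal H$ [6].

### 2.2 Relaxed Flows

A *schedule* is a decomposition $W=g_0+\dots+g_K$ into functions of the configuration. It defines densities

$$\pi_k\propto\rho_0\,e^{-(g_0+\dots+g_{k-1})},\qquad \pi_0=\rho_0,\quad\pi_{K+1}=\tilde\rho,$$

which we require to be normalizable. A *move* $T_k$ is any Markov kernel that preserves $\pi_k$. Examples are Metropolis steps near the solute and Hamiltonian evolution, with momenta included in $x$.

Starting from a sample $x_0$ of state 0, we draw $x_k$ from $T_k(x_{k-1},\cdot)$ for $k=1,\dots,K$ and record

$$W^*=\sum_{k=0}^K g_k(x_k). \tag{4}$$

Starting from a sample $y$ of state 1, we set $x_K=\phi^{-1}(y)$, apply the time-reversed moves in the opposite order, and record the same sum. We call this a *relaxed flow*. If the moves do nothing, then $W^*=W$.

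The two path laws obey the Crooks relation $d\mathbb P_R=e^{\Delta F-W^*}d\mathbb P_F$ [8,9]. Hence Eqs. 2 and 3 hold for $W^*$, with averages over forward paths [17]. We denote the resulting overlaps by $\mathcal H^*$ and $\mathcal B^*$. The acceleration *in addition to* that of the map is

$$n^*=\frac{1/\mathcal H-1}{1/\mathcal H^*-1}.$$

We need one more standard identity [7,9]. For any function $A\ge0$,

$$\Big\langle e^{-\sum_{j<k}g_j(x_j)}A(x_k)\Big\rangle=\Big\langle e^{-\sum_{j<k}g_j(x)}A(x)\Big\rangle_0 . \tag{5}$$

It follows by induction. The factor $e^{-g_k}$ turns the unnormalized $\pi_k$ into the unnormalized $\pi_{k+1}$, and $T_{k+1}$ leaves the latter unchanged.

### 2.3 Can Relaxation Make a Flow Worse?

It can. Suppose that $\phi$ is perfect, so that $W\equiv\Delta F$ and $\mathcal H=1$. If some $g_k$ is not constant and the moves equilibrate fully, then $W^*$ fluctuates and $\mathcal H^*<1$. A guarantee therefore needs a condition on the schedule.

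Call a schedule *ordered* if $g_k=h_k(W)$, where the functions $h_k:\mathbb R\to\mathbb R$ are nondecreasing and $\sum_kh_k(w)=w$. Linear schedules, $g_k=\alpha_kW$ with $\alpha_k\ge0$ and $\sum_k\alpha_k=1$, are ordered. So are monotone power-mean paths [18]. Soft-core paths and layer-by-layer escorts in general are not.

**Theorem 1.** *Fix any two states and any map $\phi$.*

*(a) For an ordered schedule, arbitrary moves, and every convex function $f$ on $(0,\infty)$,*

$$\big\langle f(e^{\Delta F-W^*})\big\rangle\le\big\langle f(e^{\Delta F-W})\big\rangle_0 . \tag{6}$$

*In particular, $\mathcal H^*\ge\mathcal H$ and $\mathcal B^*\ge\mathcal B$.*

*(b) If every $h_k$ is strictly increasing, then $\mathcal H^*>\mathcal H$ unless $W(x_0)=\dots=W(x_K)$ with probability one.*

*(c) Suppose that $\rho_0>0$ on an open configuration space and that the $g_k$ are continuous there. If the schedule is not ordered, then Eq. 6 fails for some moves and some convex $f$.*

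Eq. 6 is a statement of convex order, which Andrieu and Vihola used to compare Monte Carlo weights in another setting [19].

*Proof.* (a) Fix a level $w\in\mathbb R$. Along a forward path, define

$$M_0=1,\qquad M_{k+1}=M_k\,e^{h_k(w)-h_k(W(x_k))},$$

so that $M_{K+1}=e^{w-W^*}$. Write $t_+=\max(t,0)$, and let

$$S_w^+=\sum_{k=0}^K(M_{k+1}-M_k)_+,\qquad S_w^-=\sum_{k=0}^K(M_k-M_{k+1})_+$$

be the total rise and fall of this sequence. Since $S_w^--S_w^+=1-M_{K+1}$,

$$(1-e^{w-W^*})_+=S_w^--\min(S_w^+,S_w^-). \tag{7}$$

The $k$th term of $S_w^-$ is $M_k$ times a function of $x_k$. By Eq. 5, its mean is the same as it would be without moves.

Without moves, $W(x_k)=W(x_0)$ for all $k$. Because every $h_k$ is nondecreasing, the sequence $M_k$ is then monotone, and its total fall is $(1-e^{w-W(x_0)})_+$. Thus $\langle S_w^-\rangle=\langle(1-e^{w-W})_+\rangle_0$ for any moves. Averaging Eq. 7 gives

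$$\big\langle(1-e^{w-W})_+\big\rangle_0-\big\langle(1-e^{w-W^*})_+\big\rangle=\big\langle\min(S_w^+,S_w^-)\big\rangle\ge0 . \tag{8}$$

This is Eq. 6 for $f(y)=(t-y)_+$, with $t=e^{\Delta F-w}$ arbitrary. Both weights in Eq. 6 have mean 1, so the inequality also holds for $(y-t)_+$, and it is an equality for affine $f$. Every convex function is an affine function plus a nonnegative mixture of the functions $(t-y)_+$ with $t\le1$ and $(y-t)_+$ with $t>1$. This proves Eq. 6. The overlaps are averages of the concave functions $2y/(1+y)$ and $\sqrt y$.

(b) Direct integration shows that $2y/(1+y)=\int_0^\infty4(1+t)^{-3}\min(1,ty)\,dt$. Setting $t=e^{w-\Delta F}$ and using Eq. 8, we obtain the exact gain

$$\mathcal H^*-\mathcal H=\int_{-\infty}^\infty\frac{4e^{w-\Delta F}}{(1+e^{w-\Delta F})^3}\,\big\langle\min(S_w^+,S_w^-)\big\rangle\,dw . \tag{9}$$

If the values $W(x_k)$ are not all equal, both $S_w^+$ and $S_w^-$ are positive for every $w$ strictly between the smallest and the largest of them. The integral is therefore positive if such paths have positive probability.

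(c) Suppose that, for all $x$ and $x'$, no two of the differences $g_k(x)-g_k(x')$ have opposite signs. Each then lies between 0 and their sum $W(x)-W(x')$. Hence $g_k=h_k(W)$ with $h_k$ nondecreasing and 1-Lipschitz on the range of $W$. Extend $h_k$ by continuity, linearly across gaps, and with slope $1/(K+1)$ beyond the range. This shows that the schedule is ordered.

A schedule that is not ordered therefore has a pair $x,x'$ with differences of both signs. We can then choose $w$ such that

$$\max\{W(x),W(x')\}<w<\sum_k\max\{g_k(x),g_k(x')\}.$$

Let $V$ be a neighborhood of $\{x,x'\}$ on which $W<w$. Inside $V$, let $T_k$ redraw the configuration from $\pi_k$ restricted to $V$. Outside $V$, let it do nothing. Take $f(y)=(e^{\Delta F-w}-y)_+$. Starting points outside $V$ contribute equally to both sides of Eq. 6. Those inside contribute zero on the right, but they give $W^*>w$ with positive probability. ∎

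Eq. 9 has a simple reading: every path on which the work crosses a level adds overlap, and no path removes any.

The theorem also covers one-sided estimates. Taking $f(y)=y^2$ bounds the variance of the weights, and $f(y)=-\ln y$ bounds the dissipation. Applying Eq. 6 to one sample at a time shows that the bias of exponential averaging cannot increase at any finite $N_{\rm ind}$. The same holds in the reverse direction, since $yf(1/y)$ is convex whenever $f$ is.

### 2.4 How Much Does a Single Move Gain?

Consider the cheapest case, $K=1$ and $g_0=g_1=W/2$, with a move that satisfies detailed balance. Let $\langle\cdot\rangle_{1/2}$ denote an average in which $x_0$ is drawn from the midpoint density $\pi_1$.

**Proposition 1.** *Let $G(x)=\frac12\int_0^{(W(x)-\Delta F)/2}\operatorname{sech}^{3/2}v\,dv$. Then*

$$\mathcal H^*-\mathcal H\ge\mathcal B\,\big\langle[G(x_1)-G(x_0)]^2\big\rangle_{1/2}. \tag{10}$$

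*Suppose that the move is smooth Hamiltonian dynamics on $U_0+W/2$ with fresh Maxwell velocities, and that $m_2=\langle\dot G^2\rangle_{1/2}$ and $m_4=\langle\ddot G^2\rangle_{1/2}$ are positive and finite. Then a trajectory of duration $(6m_2/m_4)^{1/2}$ gives*

$$\mathcal H^*\ge\mathcal H+3\mathcal B\,m_2^2/m_4 . \tag{11}$$

*Proof.* Put $v_i=(W(x_i)-\Delta F)/2$, $s=(v_0+v_1)/2$ and $d=(v_0-v_1)/2$. We have $\rho_0=\mathcal B\pi_1e^{v_0}$, and detailed balance lets us symmetrize in $v_0$ and $v_1$. Thus

$$\mathcal H^*=\mathcal B\left\langle\frac{\cosh d}{\cosh s}\right\rangle_{1/2},\qquad\mathcal H=\mathcal B\left\langle\frac{\cosh s\cosh d}{\cosh v_0\cosh v_1}\right\rangle_{1/2}.$$

Since $\cosh v_0\cosh v_1=\cosh^2s+\sinh^2d$,

$$\mathcal H^*-\mathcal H=\frac{\mathcal B}{4}\left\langle\frac{\sinh 2d}{\cosh v_0\cosh v_1}\cdot\frac{2\sinh d}{\cosh s}\right\rangle_{1/2}.$$

The product is symmetric, so take $d\ge0$. The first factor equals $\int_{v_1}^{v_0}\operatorname{sech}^2v\,dv$. The second is at least $2\arctan(\sinh d/\cosh s)=\int_{v_1}^{v_0}\operatorname{sech}v\,dv$. The Cauchy–Schwarz inequality gives Eq. 10.

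Under Hamiltonian dynamics, $G$ is a stationary process. Its spectral measure $\mu$ has second and fourth moments $m_2$ and $m_4$. Therefore

$$\langle(G_t-G_0)^2\rangle_{1/2}=2\int(1-\cos\omega t)\,d\mu\ge m_2t^2-m_4t^4/12 .$$

Maximizing over $t$ gives Eq. 11. ∎

The moments $m_2$ and $m_4$ involve only $W-\Delta F$, the forces, and the first two derivatives of $W$. They can be estimated by reweighting the existing samples, before any relaxation is run.

For the Bhattacharyya loss, gains from separate regions add.

**Proposition 2.** *Suppose that, conditional on some frozen variables, the remaining coordinates form groups that are independent under $\pi_1$ and contribute additively to $W$. Update each group $b$ independently, with detailed balance, and let $\delta W_b$ be the change in its contribution. Then*

$$\ln\frac{\mathcal B^*}{\mathcal B}\ge\Big\langle\sum_b\ln\cosh\frac{\delta W_b}{4}\Big\rangle_{1/2}. \tag{12}$$

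*Proof.* The same reweighting gives $\mathcal B^*/\mathcal B=\langle\prod_be^{-\delta W_b/4}\rangle_{1/2}$. Given the frozen variables, the $\delta W_b$ are independent and symmetric, so each exponential can be replaced by $\cosh(\delta W_b/4)$. Jensen's inequality completes the proof. ∎

## 3. Models and Methodology

### Hard Solute in an LJ Fluid

In reduced units, the pair energy is $u(r)=(4/T^*)(r^{-12}-r^{-6})$ up to a cutoff $r_c$, and zero beyond it. We write $U$ for the total pair energy. In state 0, $N$ particles occupy a ball $\Omega_0$ of radius $R$ at density $\rho^*$. In state 1, a hard solute at the center confines them to the shell $\Omega_1=\{a<|\mathbf r|<R\}$, with $a=\theta R$. Then $\Delta F$ is the excess chemical potential of the fixed solute.

We let $N\to\infty$ at arbitrary fixed $\rho^*>0$, $T^*>0$ and $\theta\in(0,1)$. This includes the state point $\rho^*=0.9$, $T^*=1.2$ of Refs. [4,6]. Constants $c,C>0$ depend only on these parameters and on $r_c$, and may change from line to line.

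A *radial map* sends each $\mathbf r$ to $\psi(|\mathbf r|)\,\mathbf r/|\mathbf r|$. Here $\psi$ is any increasing diffeomorphism from $(0,R)$ onto $(a_0,R)$, with $0\le a_0\le a$, and it may depend on $N$. This class contains every one-dimensional MNF, whatever its spline resolution or fitting limit. If a particle is mapped into the solute, we set $W=\infty$ in Eq. 2.

We use three classical facts.

**(F1) Stability** [20, Sec. 3.2; 21]. A pair potential that is bounded below, exceeds $cr^{-12}$ at short range and exceeds $-Cr^{-12}$ at long range is superstable. This applies to $u$, and to $u-\delta r^{-12}$ for small $\delta>0$. With $Q=\sum_{i<j}r_{ij}^{-12}$, every $n$-particle configuration therefore satisfies $U\ge\delta Q-Cn$. The cutoff also gives $|U|\le CQ$.

**(F2) Thermodynamic limit** [20, Sec. 3.4]. Let $Z(\Omega,n)=\frac1{n!}\int_{\Omega^n}e^{-U}$. If $\Omega$ grows in the sense of Fisher and $n/|\Omega|\to\varrho>0$, then $n^{-1}\ln Z$ tends to a continuous function of $\varrho$ that does not depend on the shapes. Uniformly bi-Lipschitz images of growing cubes qualify, as do $\Omega_0$ and $\Omega_1$. The limiting grand canonical pressure is the Legendre transform of the convex free energy density. Hence each state has an activity at which the grand canonical probability of exactly $N$ particles is $e^{-o(N)}$. It follows that *an event of exponentially small grand canonical probability also has exponentially small canonical probability.*

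**(F3) Ruelle's bound** [21]. At fixed activity, the $n$-particle grand canonical densities are at most $\zeta^n$, with $\zeta$ independent of the container.

### Harmonic Solvent

For ion charging we use the linear response model

$$U_0=\tfrac12\sum_j\omega_j^2x_j^2,\qquad W=W_0+\sum_jb_jx_j,\qquad 0<\omega_j\le\omega_{\max},$$

with unit masses. The $b_j$ are the couplings that remain after the map has been applied. The mapped work has variance $\sigma_W^2=\sum_jb_j^2/\omega_j^2$.

## 4. Results

### Chemical Potential in the LJ Fluid

**Theorem 2.** *There is a constant $c>0$ such that (i) and (ii) hold for all large $N$.*

*(i) Every radial map has $\mathcal H\le e^{-cN}$.*

*(ii) Every switching protocol that uses no map, and displaces no particle by more than $a/2$, has overlap at most $e^{-cN}$.*

*(iii) For every $\eta>0$, there is a relaxed radial flow with a linear schedule such that $\mathcal H^*\ge e^{-\eta N}$ for all large $N$. It uses single-particle Metropolis moves whose length, and whose number per particle, are bounded independently of $N$.*

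Since $a\to\infty$, part (ii) covers all unmapped protocols with a bounded number of bounded moves per particle. By Eq. 3, either ingredient alone needs a number of samples of order at least $e^{cN}$. The combination needs at most an arbitrarily small power of that number.

The proof rests on the following lemma, which says that prescribed pairs occur in equilibrium with positive frequency.

**Lemma.** *In the grand canonical ensemble at activity $z$, take $m$ balls of radius 4 inside the container, with centers at least $L=2(4+r_c)$ apart. For ball $j$, let $\Gamma_j$ be a set of position pairs of Lebesgue measure at least $\gamma$, in which both points lie within distance 3 of the center and at least 1 apart. Call the ball a hit if it contains exactly two particles and they form a pair in $\Gamma_j$. There is $p>0$, depending only on $z$ and $u$, such that*

$$\mathbb P(\text{fewer than }p\gamma m\text{ hits})\le2^{-m}+e^{-p\gamma m/4}.$$

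*Proof.* Surround each ball by a collar of thickness $r_c$ and volume $v$. The collars are disjoint. Call a collar crowded if it holds at least $n_0$ particles. By (F3), $k$ specified collars are all crowded with probability at most $[(\zeta v)^{n_0}/n_0!]^k$. Fix $n_0$ so that this is at most $16^{-k}$. The probability that at least half of the collars are crowded is then at most $2^m16^{-m/2}=2^{-m}$.

Now condition on all particles outside the balls, which makes the balls independent. If a collar is not crowded, stability bounds the conditional partition function of its ball by a constant. The hits have weight at least

$$\tfrac12z^2\gamma\exp\Big[-(2n_0+1)\sup_{r\ge1}|u(r)|\Big].$$

Each such ball is therefore a hit with probability at least $4p\gamma$, for a suitable $p$. If there are at least $m/2$ such balls, the mean number of hits is at least $2p\gamma m$. The Chernoff bound gives the second term. ∎

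*Proof of Theorem 2(ii).* Fix $\varepsilon\in(0,1)$. Apply the lemma to state 0 inside $|\mathbf r|<\varepsilon R$, with $\Gamma_j$ the set of all allowed pairs. By (F2), this region holds at least $c_1\varepsilon^3N$ particles, except with exponentially small probability. The constant $c_1$ does not depend on $\varepsilon$.

A protocol as in (ii) has infinite work unless the region $|\mathbf r|<a/2$ starts empty. By Eq. 2, its overlap is at most twice the probability of that event. Take $\varepsilon=\theta/2$. ∎

*Proof of Theorem 2(i).* The idea is that the inverse map must squeeze the solvent around the solute into a small central region, which forces neighbors into each other's cores. Constants below do not depend on $\varepsilon$ or $\psi$. Exponential rates may depend on $\varepsilon$, but not on $\psi$.

By (F1) and (F2),

$$\langle e^{\delta Q}\rangle_0\le\frac{e^{CN}|\Omega_0|^N}{N!\,Z(\Omega_0,N)}\le e^{C'N}.$$

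Hence $\mathbb P_0(Q>C_1N)\le e^{-N}$ for some $C_1$. Let $\mathcal A$ be the set of configurations that have $Q\le C_1N$ and at least $c_1\varepsilon^3N$ particles in $|\mathbf r|<\varepsilon R$. Its complement is exponentially unlikely in state 0. Eq. 2 implies

$$\mathcal H\le2\,\mathbb P_0(\mathcal A^c)+2\,\mathbb P_1(\phi(\mathcal A)),$$

so it remains to bound the last term. Let $\Sigma$ be the shell $a<|\mathbf r|<a+\tau R$, where $\tau=c_2\varepsilon^3$ and $c_2<1-\theta$.

*Case 1: $\psi(\varepsilon R)\le a+\tau R$.* A configuration of state 1 that lies in $\phi(\mathcal A)$ has $N_\Sigma\ge c_1\varepsilon^3N$ particles in $\Sigma$. By (F3), the grand canonical mean of $2^{N_\Sigma}$ is at most $e^{\zeta|\Sigma|}\le e^{C\tau N}$. Fix $c_2$ so that $Cc_2<c_1\ln2$. Markov's inequality and (F2) then make this event exponentially unlikely.

*Case 2: $\psi(\varepsilon R)>a+\tau R$.* Now $\chi=\psi^{-1}$ maps $(a,a+\tau R)$ into $(0,\varepsilon R)$. Cut $\lfloor\tau R/L\rfloor$ concentric layers of thickness $L$ from $\Sigma$. The increments of $\chi$ across them sum to at most $\varepsilon R$. At least half of the layers thus have an increment of at most $C\varepsilon^{-2}$. On the middle sphere of each such layer, place at least $cR^2$ centers at mutual distance at least $L$. This gives $m\ge c\varepsilon^3N$ balls for the lemma.

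For each center, take two points on the same sphere, on opposite sides of the center and at distance $3/2$ from it. Let $V$ and $V'$ be the balls of radius $1/2$ around them. For large $R$, all pairs in $V\times V'$ meet the distance conditions of the lemma. Define

$$\Gamma_j=\big\{(\mathbf y,\mathbf y')\in V\times V':\ \big|\chi(|\mathbf y|)-\chi(|\mathbf y'|)\big|\le\varepsilon\big\}.$$

A rotation about the origin takes $V$ to $V'$. For independent uniform points, $\chi(|\mathbf y|)$ and $\chi(|\mathbf y'|)$ are therefore identically distributed. Their range is covered by $C\varepsilon^{-3}$ intervals of length $\varepsilon$. By the Cauchy–Schwarz inequality, they fall in the same interval with probability at least $c\varepsilon^3$. Hence we may take $\gamma=c\varepsilon^3$.

The points of a pair in $\Gamma_j$ are at most 4 apart and lie beyond radius $a$, so their unit vectors differ by at most $4/a$. Their preimages are thus separated by at most

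$$\varepsilon+\varepsilon R\cdot\frac4a=\Big(1+\frac4\theta\Big)\varepsilon .$$

By the lemma and (F2), a configuration $y$ of state 1 has at least $c\varepsilon^6N$ hits, except with exponentially small probability. In that event,

$$Q(\phi^{-1}(y))\ge c\varepsilon^6N\cdot(C\varepsilon)^{-12}=c'\varepsilon^{-6}N .$$

Fix $\varepsilon$ so small that $c'\varepsilon^{-6}>C_1$. Then $y\notin\phi(\mathcal A)$. ∎

*Proof of Theorem 2(iii).* We use Jarzynski's uniform compression [3],

$$\psi(r)^3=a^3+Jr^3,\qquad J=1-\theta^3,$$

whose one-particle Jacobian is the constant $J$. It gives every region the correct mean density, so only local rearrangements remain.

*Step 1: cells and moves.* Fix $\varepsilon>0$. By scaling, the map is bi-Lipschitz on $\varepsilon R\le|\mathbf r|\le R$, with a constant $\Lambda\ge1$ that is independent of $R$. Take a grid of cubes of side $\ell$, separated by gaps of width $2\Lambda r_c$, and keep the $m$ cubes that lie in this region. Particles in different cubes do not interact, either before or after mapping.

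Use $g_k=W/(K+1)$. In one sweep, each particle that lies in a cube is offered a uniformly random position in that cube, and the offer is accepted by the Metropolis rule for $\pi_k$. Other particles stay in place. The move $T_k$ consists of $n_s$ sweeps.

*Step 2: a set of paths with enough weight.* Choose occupancies $n_b\in\{\lfloor N/m\rfloor,\lceil N/m\rceil\}$ that sum to $N$. Let $E$ be the event that every cube $b$ holds $n_b$ particles. The moves preserve $E$, and

$$\mathbb P_F(E)=\frac{\prod_bZ(b,n_b)}{Z(\Omega_0,N)},\qquad\mathbb P_R(E)=\frac{\prod_bZ(\phi(b),n_b)}{Z(\Omega_1,N)} .$$

Let $N\to\infty$ and then $\ell\to\infty$. The densities in $b$ and $\phi(b)$ tend to those in $\Omega_0$ and $\Omega_1$, respectively, divided by $1-\varepsilon^3$. Fact (F2) holds along every sequence of such cubes or images, so its convergence is uniform in $b$. By continuity in the density, we can fix $\varepsilon$ small and then $\ell$ large so that, for all large $N$,

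$$\min\{\mathbb P_F(E),\mathbb P_R(E)\}\ge e^{-\eta N/2},\qquad2^{-m}\ge e^{-\eta N/2}. \tag{13}$$

*Step 3: one cube.* Condition on an assignment of particle labels to cubes that is consistent with $E$. In both directions the cubes then evolve independently. The bounds in this step may depend on $\varepsilon$ and $\ell$, but not on $b$ or $N$.

Up to a constant, cube $b$ contributes the work $W_b=U\circ\phi-U$. By (F1) and the bi-Lipschitz bound, $|W_b|$ is at most a constant times $Q$, whether $Q$ is evaluated before or after mapping. The exponential moment estimate from part (i), applied to this cube, bounds the mean of $Q$ in both end states. So $\kappa=\langle W_b\rangle_{\pi_0}-\langle W_b\rangle_{\pi_{K+1}}$ is bounded.

If every move gave an independent sample, the forward and reverse path laws of the cube would be $\bigotimes_{k=0}^K\pi_k$ and $\bigotimes_{k=0}^K\pi_{k+1}$. The two Kullback–Leibler divergences between these laws sum to

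$$\frac1{K+1}\sum_{k=0}^K\big(\langle W_b\rangle_{\pi_k}-\langle W_b\rangle_{\pi_{k+1}}\big)=\frac\kappa{K+1}.$$

By Pinsker's inequality, we can fix $K$ so that their total variation distance is at most $1/4$.

Next, choose $d>0$ so that $3n_b$ balls of radius $d$ fill at most half of the cube. Run one sweep from two arbitrary configurations, using the same proposals. With probability at least $2^{-n_b}$, all proposals lie at distance at least $d$ from each other and from all the old positions. Each such proposal is accepted with a probability bounded below, because the new energy of the particle is bounded above and its old energy is bounded below.

One sweep therefore merges the two copies with probability at least some $q>0$, uniformly in $k$ and in the order of the updates. Fix $n_s$ so that $K(1-q)^{n_s}\le1/8$. Each true path law is then within $1/8$ of its product form. The forward and reverse laws of the cube are thus within $1/2$ of each other, which means that $\int\min(d\mathbb P_F^b,d\mathbb P_R^b)\ge1/2$.

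*Step 4: all cubes.* A harmonic mean is at least the smaller of its arguments, and the minimum of two products is at least the product of the minima. All label assignments in $E$ are equally likely. With Eq. 13, these observations give

$$\mathcal H^*\ge\int\min(d\mathbb P_F,d\mathbb P_R)\ge\min\{\mathbb P_F(E),\mathbb P_R(E)\}\,2^{-m}\ge e^{-\eta N}.$$

Each particle attempts at most $Kn_s$ moves, of length at most $\sqrt3\,\ell$. ∎

### Charging in a Harmonic Solvent

The harmonic model shows how short the relaxation can be. Shaping a switching function to suppress dissipation is an established idea [22]. Here we borrow the weights of Dolph's antenna array [23]. They are nonnegative, so the same schedule remains covered by Theorem 1 in an anharmonic liquid.

**Proposition 3.** *Fix $0<\omega_c<\omega_{\max}$, and let $\sigma_c^2$ be the part of $\sigma_W^2$ carried by modes with $\omega_j\ge\omega_c$. For every $K\ge1$, there is a linear schedule with Hamiltonian moves of total duration $t=K\pi/\omega_{\max}$ for which*

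$$n^*\ge\exp\!\big[(1-4e^{-\omega_ct})\,\sigma_c^2/8\big]. \tag{14}$$

*Proof.* Let each move last $t_0=\pi/\omega_{\max}$, with velocities carried over between moves. Each coordinate is a free oscillation plus a deterministic response. Hence $W^*$ is Gaussian, with variance

$$\sigma_*^2=\sum_j\frac{b_j^2}{\omega_j^2}\,|P(\omega_jt_0)|^2,\qquad P(\vartheta)=\sum_{k=0}^K\alpha_ke^{ik\vartheta}.$$

Let $\mathsf C_K$ be the Chebyshev polynomial of degree $K$, let $\xi=\sec(\omega_ct_0/2)$, and set

$$P(\vartheta)=e^{iK\vartheta/2}\,\frac{\mathsf C_K(\xi\cos(\vartheta/2))}{\mathsf C_K(\xi)}.$$

Taylor's formula gives $\mathsf C_K(\xi y)=\sum_l(\xi-1)^ly^l\mathsf C_K^{(l)}(y)/l!$. Both differentiation and multiplication by $y$ preserve nonnegativity of Chebyshev coefficients. Hence $\alpha_k\ge0$, $\sum_k\alpha_k=P(0)=1$, and $|P|\le1$.

For $\omega_j\ge\omega_c$, the argument of $\mathsf C_K$ lies in $[0,1]$. Since $\sec y\ge\cosh y$ on $[0,\pi/2)$, we get $|P|\le1/\mathsf C_K(\xi)\le2e^{-\omega_ct/2}$. Therefore $\sigma_W^2-\sigma_*^2\ge(1-4e^{-\omega_ct})\sigma_c^2$.

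For Gaussian work of variance $\sigma^2$, Eq. 2 gives the overlap $e^{-\sigma^2/8}\langle\operatorname{sech}(\sigma X/2)\rangle$, with $X$ a standard normal variable. The second factor decreases with $\sigma$. Thus $n^*\ge\mathcal H^*/\mathcal H\ge e^{(\sigma_W^2-\sigma_*^2)/8}$. ∎

A duration of at least one period, $t\ge2\pi/\omega_c$, removes more than 99% of the variance carried by all faster modes. No knowledge of the couplings $b_j$ is needed.

## 5. Discussion and Conclusions

Theorem 1 applies directly to the pure fluid, the binary mixture and the ion systems of Ref. [6]. Take the trained MNF and add Metropolis moves near the solute on $U_0+\lambda W$, with $\lambda$ increasing from 0 to 1. The BAR variance per sample then becomes strictly smaller, even if the MNF was the global optimum of its class. In a windowed calculation, this holds for the variance of each window.

The proof uses only two probability laws whose ratio is known up to a constant. It therefore applies to expressive flows as well. It also applies to escorted or learned nonequilibrium protocols with a finite Crooks work [10,13], if $x$ is taken to be a whole trajectory and the moves are path-sampling moves.

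The guarantee is per equilibrium sample, and the moves are not free. If they cost a fraction $\nu$ of one independent sample, the net acceleration is $n^*/(1+\nu)$. In Ref. [6], the shortest mixture runs have $2\times10^7$ steps and the smallest data sets have fewer than $10^3$ samples, which implies more than $2\times10^4$ steps per sample. On that accounting, a relaxation that costs as much as 200 simulation steps has $\nu<0.01$. At worst it loses 1% in efficiency, while Eq. 14 shows that the gain can be exponential in the residual work variance.

The results have limits. We report no simulations, so the size of $n^*$ for the small solutes of Ref. [6] remains to be measured. Eq. 11 gives a lower bound on the gain from relaxation, but it does not predict the gain from the map itself. Proposition 3 is exact only for the harmonic model. Theorem 2 is asymptotic, and the number of sweeps supplied by its proof is far too large to serve as a prescription. It compares methods that use end-state samples and bounded work per particle. It makes no claim against non-radial maps, or against calculations in which the number of windows grows with $N$.

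In summary, ordered switching of the mapped work can only improve a flow, and no other continuous schedule carries this guarantee for all moves and all divergences. In the LJ fluid, the map and the moves do different jobs. The map carries solvent over long distances, and the moves repair the local packing that the map distorts. Together they reduce the exponent in the required number of samples to an arbitrarily small fraction of what either achieves alone.
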